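\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\title{\textbf{A short proof of Kucharz's theorem\\ on spaces of regular maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\maketitle

\paragraph{Abstract.} Let $X$ and $Y$ be real algebraic varieties, with $X$ compact and $Y$ uniformly retract rational. Kucharz proved that the inclusion of the space of regular maps $X\to Y$ in the space of continuous maps is injective on path components and induces isomorphisms of all homotopy groups. We give a short proof that starts from the definitions and whose main tools are the classical Weierstrass theorem and a partition of unity. It involves no gluing of sprays and quotes no approximation or interpolation theorem for maps into $Y$. The method also extends the theorem to malleable targets, which include all homogeneous spaces for linear real algebraic groups.

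\section{Introduction}

\emph{Real algebraic varieties} and \emph{regular maps} are understood here as in the book \cite{BCR}. Any such variety can be realized as an algebraic subset of some $\R^n$ \cite[Proposition 3.2.10 and Theorem 3.4.4]{BCR}, and we always work with such a realization. A map from a Zariski locally closed set $U\subset\R^n$ to an algebraic set $Y\subset\R^m$ is regular exactly when it can be written as $P/Q$, where $P:\R^n\to\R^m$ is a polynomial map and $Q$ is a polynomial without zeros on $U$ \cite[Section 3.2]{BCR}. Topological terms not preceded by the word ``Zariski'' refer to the Euclidean topology.

We write $\C(X,Y)$ for the space of continuous maps $X\to Y$ with the compact-open topology, and $\RR(X,Y)$ for its subspace of regular maps. These two spaces will be compared for targets in the following class, which is due to Banecki \cite{Ban1}.

\begin{definition}\label{def:urr}
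    A real algebraic variety $Y$ is \emph{uniformly retract rational} if it is covered by Zariski open sets $V$ each of which admits regular maps $\iota:V\to W$ and $\rho:W\to V$ with $\rho\circ\iota=\mathrm{id}_V$, where $W$ is a Zariski open subset of some $\R^d$.
\end{definition}

Unit spheres and Grassmannians are examples. The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}[Kucharz {\cite[Theorem 1.2]{Kuc}}]\label{thm:main}
    Suppose that $X$ and $Y$ are real algebraic varieties, $X$ is compact, and $Y$ is uniformly retract rational. For any base point $f\in\RR(X,Y)$, the map
    $$\pi_k(\RR(X,Y),f)\rightarrow\pi_k(\C(X,Y),f)$$
    induced by inclusion is an injection if $k=0$ and an isomorphism of groups if $k\geq1$.
\end{theorem}

In particular, the inclusion is a weak homotopy equivalence as soon as each homotopy class of maps $X\to Y$ has a regular representative. Before \cite{Kuc}, the theorem was known for maps into Grassmannians \cite{BK1} and for $k=0$ \cite{Ban1}.

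The only earlier proof of the general case that we know of is the one in \cite{Kuc}. It depends on two theorems from \cite{Ban1}. The first provides a \emph{strong dominating spray} for $Y$. This consists of regular maps $\sigma$ and $\tau$, defined near $Y\times\{0\}$ in some $Y\times\R^l$ and near the diagonal in $Y\times Y$, such that $\sigma(y,\tau(y,z))=z$ and $\tau(y,y)=0$. It is obtained by gluing local sprays, and the delicate point is to keep $\tau$ regular. The second theorem gives approximation by regular maps with interpolation along a subvariety. It rests on the first and on an approximation theorem of Banecki and Kucharz \cite{BanK}. With these tools, injectivity and surjectivity are proved in \cite{Kuc} by separate arguments.

Interpolation and the regularity of $\tau$ serve there to make families of regular maps meet prescribed regular maps exactly. Our starting point is that this can be left to a limit. Since $\RR(X,Y)$ carries the subspace topology, an infinite concatenation of paths of regular maps that converges uniformly to a regular map is again a path in $\RR(X,Y)$. Accordingly, we prove the following statement, which contains no interpolation condition (Theorem \ref{thm:access}):
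\begin{quote}
    \emph{If a continuous map $h$ from a compact set to $Y$ is homotopic to a regular map, then there is a homotopy $h_t$ such that $h_0=h$ and $h_t$ is regular for every $t>0$.}
\end{quote}
It is proved one chart of $Y$ at a time, with cutoff functions that are merely continuous, so nothing algebraic has to be glued. Not even the nonsingularity of $Y$ is used. A single formula then yields injectivity and surjectivity together. We obtain in this way also the more general \cite[Theorem 2.5]{Kuc}, without its semialgebraicity assumption. On the other hand, our homotopies depend only continuously on $t$, and we do not recover the interpolation theorem of \cite{Ban1}.

Several ingredients are borrowed. The rescaling by a denominator in Lemma \ref{lem:chart} is a real version of Gromov's localization device \cite[3.5.B]{Gro}. It appears in \cite{BanK} and \cite[Lemma 3.2]{Ban1}, and is applied to a local retraction in \cite[Section 3]{Ban2}; we prove the case we need. Following a homotopy by means of sprays and then approximating the spray parameters by polynomials is the method of Bochnak and Kucharz \cite{BK2}, itself inspired by \cite{Gro}. Our way of cutting a homotopy into pieces comes from the classical proof of homotopy invariance for vector bundles \cite[Chapter 3]{Hus}. Finally, Definition \ref{def:access} and its use in Theorem \ref{thm:general} are modeled on homotopy dense subsets in infinite-dimensional topology (see \cite{Tor}). The contribution of this note is the observation that the property in Definition \ref{def:access} propagates through single charts and can replace both theorems quoted from \cite{Ban1}.

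Theorem \ref{thm:main} is proved in Section \ref{sec:2}. That section ends with the extension to malleable varieties (Proposition \ref{prop:mall}), which appears to be new.

\section{Accessible maps into uniformly retract rational varieties}\label{sec:2}

We will use maps whose domains are not varieties. Let $Y\subset\R^m$ be an algebraic set and $T\subset\R^n$ any subset. A map $T\to Y$ is called \emph{regular} if it is of the form $P/Q$, with $P$ a polynomial map and $Q$ a polynomial without zeros on $T$. This agrees with the definition in \cite{Kuc}, which asks for a regular extension to a Zariski open neighborhood of $T$ in its Zariski closure $Z$. Indeed, by Zariski density, $P/Q$ sends all of $Z\cap\{Q\neq0\}$ into $Y$. Clearing denominators shows that composites of regular maps are regular.

\begin{definition}\label{def:access}
    Let $T\subset\R^n$ be compact. A continuous map $h:T\to Y$ is \emph{accessible} if there is a homotopy $h_t:T\to Y$, $t\in[0,1]$, such that $h_0=h$ and $h_t$ is regular for every $t>0$.
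\end{definition}

Regular maps are accessible, by the constant homotopy. The first lemma produces new accessible maps from old ones.

\begin{lemma}\label{lem:move}
    Let $M$ be a Zariski open subset of $Y\times\R^l$ and $\sigma:M\to Y$ a regular map. Let $T\subset\R^n$ be compact. If $g:T\to Y$ is accessible and $v:T\to\R^l$ is a continuous map with $(g,v)(T)\subset M$, then $\sigma\circ(g,v)$ is accessible.
\end{lemma}

\begin{proof}
    By the Weierstrass theorem, $v$ is the uniform limit on $T$ of polynomial maps $p_1,p_2,\ldots$\,. Put $v_0:=v$ and $v_{1/j}:=p_j$, and let $v_t$ depend affinely on $t$ in each interval $[1/(j+1),1/j]$. On that interval,
    $$\sup_T\|v_t-v\|\leq\max\Big(\sup_T\|p_j-v\|,\ \sup_T\|p_{j+1}-v\|\Big),$$
    so $v_t\to v$ uniformly as $t\to0$. Thus $v_t$ is a homotopy, and it consists of polynomial maps for $t>0$.

    Let $g_t$ be a homotopy as in Definition \ref{def:access}, with $g_0=g$. As $T$ is compact and $M$ is open, there is an $\e\in(0,1]$ such that $(g_t,v_t)(T)\subset M$ for $t\leq\e$. The homotopy $\sigma\circ(g_{\e t},v_{\e t})$, $t\in[0,1]$, starts at $\sigma\circ(g,v)$ and consists of regular maps for $t>0$.
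\end{proof}

The second lemma contains all the algebra that we need.

\begin{lemma}\label{lem:chart}
    Let $Y\subset\R^m$ be an algebraic set and $V\subset Y$ a Zariski open set as in Definition \ref{def:urr}. There exist a polynomial $Q$ on $\R^m$ without zeros on $V$, a Zariski open set $M\subset Y\times\R^m$, and a regular map $\sigma:M\to Y$ with the following properties:
    \begin{enumerate}
        \item[(a)] if $y\in Y$, then $(y,0)\in M$ and $\sigma(y,0)=y$;
        \item[(b)] if $y,z\in V$ and $v=(z-y)/Q(y)^2$, then $(y,v)\in M$ and $\sigma(y,v)=z$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $\iota:V\to W\subset\R^d$ and $\rho:W\to V$ be as in Definition \ref{def:urr}. Written as a quotient of polynomials, $\iota$ extends to a regular map $\tilde\iota:\Omega\to\R^d$ on a Zariski open set $\Omega\subset\R^m$ containing $V$. After removing $Y\setminus V$ and $\tilde\iota^{-1}(\R^d\setminus W)$ from $\Omega$, we get a regular map
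    $$r:=\rho\circ\tilde\iota:\Omega\to Y$$
    which is the identity on $\Omega\cap Y=V$. Write $r=P/Q$, and multiply $P$ and $Q$ by a polynomial whose zero set is $\R^m\setminus\Omega$. Then $\Omega=\{Q\neq0\}$, and $P(y)=Q(y)y$ for all $y\in Y$, both sides being zero if $y\notin V$.

    Expanding $P$ and $Q$ around $y$, we obtain for $(y,v)\in Y\times\R^m$
    \begin{align*}
        P(y+Q(y)^2v)&=P(y)+Q(y)^2A(y,v)=Q(y)\big(y+Q(y)A(y,v)\big),\\
        Q(y+Q(y)^2v)&=Q(y)+Q(y)^2B(y,v)=Q(y)\big(1+Q(y)B(y,v)\big),
    \end{align*}
    where $A$ and $B$ are polynomial in $(y,v)$ and vanish for $v=0$. Define
    $$\sigma(y,v):=\frac{y+Q(y)A(y,v)}{1+Q(y)B(y,v)}$$
    on the set $M\subset Y\times\R^m$ where the denominator is nonzero. If $v=0$ or $Q(y)=0$, then $(y,v)\in M$ and $\sigma(y,v)=y$. If $Q(y)\neq0$, then $(y,v)\in M$ precisely when $y+Q(y)^2v\in\Omega$, and in that case
    $$\sigma(y,v)=r(y+Q(y)^2v).$$
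    Hence $\sigma$ takes its values in $Y$ and satisfies (a) and (b).
\end{proof}

\begin{theorem}\label{thm:access}
    Let $Y\subset\R^m$ be a uniformly retract rational algebraic set and let $T\subset\R^n$ be compact. If a continuous map $h:T\to Y$ is homotopic to a regular map, then it is accessible.
\end{theorem}

\begin{proof}
    Let $H:T\times[0,1]\to Y$ be a homotopy from a regular map to $h$. By the Lebesgue number lemma, there are a continuous partition of unity $\chi_1,\ldots,\chi_p$ on $T$ and an integer $q\geq1$ such that each of the sets
    $$\operatorname{supp}\chi_a\times[b/q,(b+1)/q],\qquad 1\leq a\leq p,\quad 0\leq b<q,$$
    is mapped by $H$ into one of the sets $V$ of Definition \ref{def:urr}. Define continuous maps $g_0,\ldots,g_{pq}:T\to Y$ by
    $$g_{bp+a}(x):=H\Big(x,\frac{b+\chi_1(x)+\cdots+\chi_a(x)}{q}\Big),\qquad 0\leq a\leq p,\quad 0\leq b<q.$$
    This is unambiguous because $\chi_1+\cdots+\chi_p=1$. The map $g_0$ is regular and $g_{pq}=h$, so it is enough to show that $g_j$ is accessible whenever $g_{j-1}$ is.

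    Write $j=bp+a$ with $1\leq a\leq p$, and put $D:=\operatorname{supp}\chi_a$. The maps $g_{j-1}$ and $g_j$ agree outside $D$, and they send $D$ into one and the same set $V$. Take $Q$, $M$, $\sigma$ from Lemma \ref{lem:chart} for this $V$, and set
    $$v:=\frac{g_j-g_{j-1}}{(Q\circ g_{j-1})^2}\ \textnormal{ on } g_{j-1}^{-1}(V),\qquad v:=0\ \textnormal{ on } T\setminus D.$$
    These two open sets cover $T$ and the two formulas agree on their intersection, so $v:T\to\R^m$ is continuous. Using (b) on $D$ and (a) on $T\setminus D$, we see that $(g_{j-1},v)(T)\subset M$ and
    $$g_j=\sigma\circ(g_{j-1},v).$$
    Lemma \ref{lem:move} completes the induction.
\end{proof}

We can now prove Theorem \ref{thm:main}, which is the case $K=X$ of the next result. As usual, $\B^k$ is the closed unit ball in $\R^k$ and $\Sph^{k-1}$ is its boundary.

\begin{theorem}\label{thm:general}
    Suppose that $K$ is a compact subset of a real algebraic variety $X$, and that $Y$ is a uniformly retract rational real algebraic variety. For any base point $f\in\RR(K,Y)$, the map
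    $$\pi_k(\RR(K,Y),f)\rightarrow\pi_k(\C(K,Y),f)$$
    induced by inclusion is an injection if $k=0$ and an isomorphism of groups if $k\geq1$.
\end{theorem}

\begin{proof}
    Abbreviate the two spaces to $\RR$ and $\C$. Let $k\geq1$ and let $\varphi:\B^k\to\C$ be a continuous map with $\varphi(\Sph^{k-1})\subset\RR$. We claim that $\varphi$ is homotopic, relative to $\Sph^{k-1}$, to a map into $\RR$.

    Since $K$ is compact, the map
    $$h:K\times\B^k\to Y,\qquad h(x,u):=\varphi(u)(x)$$
    is continuous. Contracting $\B^k$ to a point $u_0\in\Sph^{k-1}$ gives a homotopy between $h$ and the regular map $(x,u)\mapsto\varphi(u_0)(x)$. By Theorem \ref{thm:access}, there is a homotopy $h_t:K\times\B^k\to Y$ with $h_0=h$ and $h_t$ regular for $t>0$. Define a homotopy $\varphi_t:\B^k\to\C$, $t\in[0,1]$, by
    $$\varphi_t(u):=h_{t(1-\|u\|)}(\,\cdot\,,u).$$
    Then $\varphi_0=\varphi$. If $\|u\|=1$, then $\varphi_t(u)=\varphi(u)\in\RR$ for all $t$. If $\|u\|<1$, then $\varphi_1(u)\in\RR$ because $h_{1-\|u\|}$ is regular. So $\varphi_1$ takes its values in the subspace $\RR$, and the claim is proved.

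    For $k=1$, the claim shows that two regular maps joined by a path in $\C$ are joined by a path in $\RR$. This is injectivity on $\pi_0$. For all $k\geq1$, it shows that $\pi_k(\C,\RR,f)$ is trivial, and the exact sequence
    $$\pi_{k+1}(\C,\RR,f)\to\pi_k(\RR,f)\to\pi_k(\C,f)\to\pi_k(\C,\RR,f)$$
    gives the required isomorphisms.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete. We end with an extension, made possible by the fact that $v$ in Lemma \ref{lem:move} only has to be continuous.

A nonsingular real algebraic variety $Y$ is \emph{malleable} if there is a regular map $\sigma:Y\times\R^l\to Y$, for some $l$, such that for each $y\in Y$ we have $\sigma(y,0)=y$ and the derivative of $\sigma(y,\cdot)$ at $0$ is surjective \cite[Definition 2.1 and Lemma 2.2]{BK2}. Homogeneous spaces for linear real algebraic groups are malleable \cite[Proposition 2.8]{BK2}. Banecki \cite{Ban1} showed that uniformly retract rational varieties are malleable and that the converse fails.

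\begin{proposition}\label{prop:mall}
    The conclusions of Theorems \ref{thm:access} and \ref{thm:general} hold for every malleable variety $Y$.
\end{proposition}

\begin{proof}
    The proof of Theorem \ref{thm:general} uses the hypothesis on $Y$ only through Theorem \ref{thm:access}, so we need only treat the latter. Let $H_t:T\to Y$ be a homotopy with $H_0$ regular and $H_1=h$, and let $L\subset Y$ be its image, a compact set.

    Let $E$ be the smooth subbundle of $Y\times\R^l$ whose fiber over $y$ is the orthogonal complement of the kernel of the derivative of $\sigma(y,\cdot)$ at $0$. The map
    $$E\to Y\times Y,\qquad (y,v)\mapsto(y,\sigma(y,v))$$
    is injective on the compact set $L\times\{0\}$ and has invertible derivative at each point of that set. It therefore restricts to a diffeomorphism from an open neighborhood of $L\times\{0\}$ onto an open neighborhood $N$ of $\{(y,y):y\in L\}$. The second component of the inverse is a continuous map $\tau:N\to\R^l$ with $\sigma(y,\tau(y,z))=z$.

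    Put $g_j:=H_{j/q}$ for $0\leq j\leq q$. If $q$ is large, then $(g_{j-1},g_j)(T)\subset N$ for $1\leq j\leq q$ by uniform continuity. Hence $g_j=\sigma\circ(g_{j-1},v_j)$, where $v_j:=\tau\circ(g_{j-1},g_j)$ is continuous. Applying Lemma \ref{lem:move} $q$ times, we conclude that $g_q=h$ is accessible.
\end{proof}

\end{document}
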